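\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools,stmaryrd,enumitem,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ib}[1]{\llbracket #1\rrbracket}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title[Marginal wetting and the bowl phenomenon]{Marginal wetting in last passage percolation and the size of the bowl phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

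\begin{abstract}
We study exponential last passage percolation next to a hard wall, with the weights at distance $x$ from the wall multiplied by $1+ax^{-\sigma}$. The scaling theory of wetting in random media, due to Lipowsky and Fisher, singles out $\sigma=1$ as the borderline rate of decay. We prove this prediction and decide the borderline case: there is a wetting transition at a positive value of $a$ if and only if $\sigma\ge1$. For $\sigma<1$ the excess free energy is of order $a^{1/(1-\sigma)}$. The central result is an analogue of Hardy's inequality, with $1/x$ in the role of $1/x^2$.

As an application we determine the size of the bowl phenomenon for a line of $N$ exponential servers with no buffers and blocking before service, which is the open TASEP with adjustable rates. The best division of a fixed amount of work beats the equal division by an amount of order $N^{-1}\log N$. Adjusting a bounded number of servers at the two ends gains only $O(N^{-1})$.
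\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

\subsection{Preface}\label{S1.1}
An interface that is attracted to a wall may stay close to it, or it may escape, because confinement has a price. The passage from one behavior to the other is called a \emph{wetting transition}. For a random walk, confinement to a strip of width $L$ costs order $L^{-2}$ per step, and so an attraction that decays like $x^{-2}$ is marginal. Hardy's inequality decides the marginal case: the potential $a/x^2$ does not bind the walk if $a$ is small. See \cite{LN88} for the resulting phase diagram.

In a two-dimensional medium with random bonds the interface has roughness exponent $2/3$ \cite{HH85}, and confinement costs order $L^{-1}$. The scaling theory of Lipowsky and Fisher \cite{LF86,LF87} therefore predicts that the marginal attraction is $1/x$. Our exact knowledge of wetting in such a medium concerns an attraction that acts only on contact with the wall. The transition was found in that case by Kardar \cite{Kar85}, and it is understood in detail for solvable models of last passage percolation \cite{BR01,BBCS18} and for the open totally asymmetric simple exclusion process (TASEP) \cite{DEHP93}. These solutions do not extend to a potential with a tail, and we know of no earlier rigorous treatment of the marginal case.

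Power counting cannot say what happens there. The potential $a/x$ has the same strength on every dyadic scale, and a path may try to collect it on all scales at once, at times when the environment is unusually favorable. Marginal perturbations of last passage percolation can in fact be relevant. Basu, Sidoravicius and Sly \cite{BSS14} showed, in their solution of the slow bond problem, that in the absence of a wall an arbitrarily weak reward on a single column binds the path. Our first goal is to show that a wall reverses this conclusion, even for the whole potential $a/x$.

\medskip

Our second goal concerns a question in operations research. A fixed amount of work is to be divided among $N$ stations in series, with random processing times and limited storage. Hillier and Boling \cite{HB66} discovered numerically that the equal division does not maximize the throughput, and that it is better to give more work to the stations near the ends. This is the \emph{bowl phenomenon}. Its dependence on $N$ was investigated in \cite{HB79,HS93} by computing with short lines and extrapolating. Convexity and reversibility show that some optimal division is symmetric \cite{MS99}, but to our knowledge the order of the gain for long lines has not been determined for any such model. We determine it for the line whose dynamics is the TASEP. The answer contains a logarithm, which is the total mass of the marginal potential.

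\subsection{Main results}\label{S1.2}
We state our result on wetting in Section \ref{S1.2.1}, and our result on production lines in Section \ref{S1.2.2}. Throughout, $\N=\{1,2,\dots\}$ and $\ib{a,b}=[a,b]\cap\Z$.

\subsubsection{Wetting with a long-range potential}\label{S1.2.1}
Let $\mathbb{L}=\{(x,t)\in\Z^2: x+t\text{ is even}\}$, and let $\omega(x,t)$, $(x,t)\in\mathbb L$, be independent exponential random variables of mean $1$. A \emph{path} on $\ib{s,t}$ is a function $\gamma:\ib{s,t}\to\Z$ with increments $\pm1$ whose graph lies in $\mathbb L$. Given a nonnegative function $w$ of the spatial variable, the weight of $\gamma$ is
\begin{equation}\label{weight}
W_w(\gamma)=\sum_{r=s+1}^{t}w(\gamma(r))\,\omega(\gamma(r),r).
\end{equation}
For bounded $w:\N\to[0,\infty)$ we define the free energy of the half-line by
\begin{equation}\label{freeenergy}
\Lambda_{\N}(w)=\lim_{t\to\infty,\ t\text{ even}}\frac1t\,\E\max\big\{W_w(\gamma):\ \gamma:\ib{0,t}\to\N\text{ is a path},\ \gamma(0)=\gamma(t)=2\big\}.
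\end{equation}
The limit exists by superadditivity, and $\Lambda_\N(1)=2$. For $a\ge0$ and $\sigma>0$ set
$$\mathsf F_\sigma(a)=\Lambda_\N(w)-2,\qquad\text{where } w(x)=1+ax^{-\sigma}.$$
As usual, the interface is called \emph{bound} if $\mathsf F_\sigma(a)>0$ and \emph{unbound} if $\mathsf F_\sigma(a)=0$. The following theorem is proved in Section \ref{S3.1}.

\begin{theorem}\label{ThmWet}
There is a constant $a_0>0$ for which the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma\ge1$, there is $a_c(\sigma)\in[a_0,2]$ such that $\mathsf F_\sigma(a)=0$ for $a\le a_c(\sigma)$ and $\mathsf F_\sigma(a)>0$ for $a>a_c(\sigma)$.
\item If $0<\sigma<1$, there are $c_\sigma,C_\sigma>0$ such that
$$c_\sigma\, a^{1/(1-\sigma)}\le \mathsf F_\sigma(a)\le C_\sigma\, a^{1/(1-\sigma)}\qquad\text{for all }a\in(0,1].$$
\item If $w:\N\to[0,\infty)$ is bounded and $\liminf_{x\to\infty}x(w(x)-1)>3/2$, then $\Lambda_\N(w)>2$.
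\end{enumerate}
\end{theorem}

\begin{remark}
Since $\Lambda_\N$ is monotone, part (i) shows that no profile with $w(x)\le1+a_0/x$ binds the interface. By part (iii) a large multiple of $1/x$ binds it, however repulsive the profile is near the wall. Thus in the marginal case the amplitude of the tail matters, as it does in Hardy's inequality. The constant $a_0$ comes from a compactness argument and is not explicit.
\end{remark}

\begin{remark}
The main content of the theorem is the case $\sigma=1$, from which the rest follows quickly. Its proof trades the potential for a displacement of the wall. A path that comes close to the wall can usually be improved if the wall is moved back, because a geodesic of the directed landscape is almost surely not tangent to a given line. The improvement pays for the reward that the path has collected nearby. Where this fails, we record a debt and pass it to the next scale. We show that the debts, measured in the natural unit of each scale, contract in $L^4$. This can be summed over infinitely many scales because the position of the wall does not affect the free energy.

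Multi-scale path surgery is also central in \cite{BSS14}, where it is used to prove binding. Our recursion for the debts is similar in spirit to the toy model of depinning of Derrida and Retaux \cite{DR14}.
\end{remark}

\subsubsection{Application to production lines}\label{S1.2.2}
Consider $N\ge2$ stations in series, with an unlimited supply of jobs in front of the first. Each station holds one job and works on it only while the next station is empty. This rule is known as \emph{blocking before service}, or communication blocking; see \cite{Mar02} for its relation to last passage percolation. The service times are independent, and those at station $j$ are exponential with mean $w_j\ge0$. The time $\tau(i,j)$ at which job $i$ leaves station $j$ then satisfies
\begin{equation}\label{queue}
\tau(i,j)=\max\{\tau(i,j-1),\tau(i-1,j+1)\}+w_j\,\omega(j,2i+j),\qquad i\in\N,\ j\in\ib{1,N},
\end{equation}
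with $\tau=0$ outside this range of indices. Equivalently, the line is the open TASEP on $N-1$ sites in which the $j$-th bond has rate $1/w_j$. Its \emph{throughput} is the almost sure limit $J(w)=\lim_{i\to\infty} i/\tau(i,N)$.

An \emph{allocation} is a vector $w\in[0,\infty)^N$ with $w_1+\dots+w_N=N$, and $J_N^*$ denotes the largest throughput of an allocation. For the equal allocation, the exact solution of \cite{DDM92,DEHP93} gives
\begin{equation}\label{balanced}
J(1,\dots,1)=\frac{N+1}{2(2N-1)}=\frac14+\frac{3}{4(2N-1)}.
\end{equation}
The following theorem is proved in Section \ref{S3.2}.

\begin{theorem}\label{ThmBowl}
Let $a_0$ be as in Theorem \ref{ThmWet}.
\begin{enumerate}[label=(\roman*)]
\item For every $N\ge2$,
$$\frac14+\frac{a_0\log N}{4N}\le J_N^*\le\frac14+\frac{12\log_2(2N)+6}{4N}.$$
\item If an allocation $w$ is constant on $\ib{k+1,N-k}$, where $1\le k<N/2$, then
$$J(w)\le\frac14+\frac{24\log_2(2k)+15}{4N}.$$
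\item There is $c>0$ such that the following holds for all large $N$. Let $w$ be an optimal allocation with $w_j=w_{N+1-j}$, and let $S(j)=\sum_{i=1}^j(w_i-1)$. Then $S(j)\le12\log_2(2j)+6$ for all $j\in\ib{1,N}$, and
$$\max_{j\in\ib{\ell,2\ell}}S(j)\ge c\log N\qquad\text{for all }\ell\in\ib{N^{1-c},N/8}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{balanced} and part (i), unbalancing a long line gains an amount of exact order $N^{-1}\log N$. The lower bound is attained by the explicit bowl
$$w_j\ \propto\ 1+\frac{a_0}{2}\Big(\frac1j+\frac1{N+1-j}\Big).$$
Part (ii) shows that a bowl with a flat bottom obtains a vanishing fraction of the optimal gain unless its rims have polynomial width. Part (iii) shows that an optimal line does move work, of total order $\log N$, from the middle toward each end.
\end{remark}

\begin{remark}
We point out two things that Theorem \ref{ThmBowl} does not do. It does not prove the conjecture of \cite{HB79} that the optimal $w_j$ decrease at every step from an end to the middle. Also, the computations of \cite{HB66,HB79,HS93} use blocking \emph{after} service. We know of no proof that this model converges to the directed landscape, and our theorem does not cover it.
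\end{remark}

\subsection*{Outline}
Section \ref{S2} collects the basic properties of the free energy and the results that we quote about the directed landscape. Section \ref{S3} states the Hardy inequality, Theorem \ref{Hardy}, and derives Theorems \ref{ThmWet} and \ref{ThmBowl} from it. In Section \ref{S3.3} we reduce Theorem \ref{Hardy} to three key lemmas, which are proved in Section \ref{S4}.

\section{Last passage percolation}\label{S2}

\subsection{Free energy in a strip}\label{S2.1}
We write $W=W_1$ for the weight \eqref{weight} with $w\equiv1$. For $u,v\in\mathbb L$ let $G(u,v)$ be the largest value of $W$ on paths from $u$ to $v$, with $G(u,v)=-\infty$ if there are none. A maximizing path is a \emph{geodesic}. The pointwise maximum and minimum of two paths on the same interval are paths, and
\begin{equation}\label{lattice}
W(\gamma\vee\gamma')+W(\gamma\wedge\gamma')=W(\gamma)+W(\gamma').
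\end{equation}
Write $u\preceq u'$ if the two points have the same time coordinate and $u$ is weakly to the left of $u'$. From \eqref{lattice} we obtain the usual monotonicity in the endpoints,
\begin{equation}\label{quad}
G(u,v)+G(u',v')\ge G(u,v')+G(u',v)\qquad\text{if }u\preceq u'\text{ and }v\preceq v'.
\end{equation}

Let $I\subset\Z$ be a finite interval with $|I|\ge2$, and let $w:I\to[0,\infty)$. We define $\Lambda_I(w)$ as in \eqref{freeenergy}, using paths in $I$ that start and end at a fixed even point of $I$. By superadditivity the limit is also the supremum over even $t$, and by Kingman's theorem it holds almost surely without the expectation. The endpoints of a path in $I$ can be changed at will by altering its first and last $|I|$ steps, so their choice does not affect the limit.

\begin{lemma}\label{Basic}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda_I(w)$ is convex, nondecreasing and positively homogeneous in $w$. It is nondecreasing in $I$, and it is invariant under translations and reflections of the pair $(I,w)$.
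\item $\Lambda_\N(w)=\sup_N\Lambda_{\ib{1,N}}(w)$.
\item $J(w)=1/(2\Lambda_{\ib{1,N}}(w))$ for nonzero $w\in[0,\infty)^N$.
\item $\Lambda_I(1)=2-3/(|I|+1)$. Consequently $\Lambda_\N(1)=2$, and $\E\,G((x,s),(x,t))\le2(t-s)$ for $(x,s),(x,t)\in\mathbb L$ with $s<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal weight is a maximum of linear functions of $w$ with nonnegative coefficients. Together with the symmetries of $\mathbb L$, this gives (i). Part (ii) follows by exchanging the suprema over $t$ and $N$. By \eqref{queue}, $\tau(i,N)-\tau(1,1)$ is the maximal weight of a path in $\ib{1,N}$ from $(1,3)$ to $(N,2i+N)$, which gives (iii). The formula in (iv) follows from (iii) and \eqref{balanced}. For the last bound, all paths from $(x,s)$ to $(x,t)$ lie in some finite interval $I$, and so the expectation is at most $(t-s)\Lambda_I(1)$.
\end{proof}

\subsection{The directed landscape}\label{S2.2}
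The directed landscape $\cL$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV22} is a random continuous function on $\R^4_\uparrow=\{(x,s;y,t):s<t\}$. It satisfies the reverse triangle inequality, and its law is invariant under spatial translations. A \emph{geodesic} of $\cL$ on $[s,t]$ is a continuous function $\pi:[s,t]\to\R$ such that
\begin{equation}\label{geo}
\cL(\pi(r_0),r_0;\pi(r_p),r_p)=\sum_{i=1}^p\cL(\pi(r_{i-1}),r_{i-1};\pi(r_i),r_i)
\end{equation}
whenever $s\le r_0<\dots<r_p\le t$. For $T\in\N$ we put
$$\cL_T(x,s;y,t)=\frac{G\big((2xT^{2/3},sT),(2yT^{2/3},tT)\big)-2(t-s)T}{2T^{1/3}},$$
where the arguments of $G$ are rounded to nearest points of $\mathbb L$. We will use the following known results.

\begin{proposition}\label{Known}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \textup{\cite{DV21}} Along any sequence $T\to\infty$, copies of the environment can be coupled with $\cL$ so that almost surely $\cL_T\to\cL$ uniformly on compact subsets of $\R^4_\uparrow$.
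\item \textup{\cite[Corollary 10.7]{DOV22}} There is an almost surely finite $C$ such that for all $x,y\in\R$ and $0\le s<t\le3$,
$$\Big|\cL(x,s;y,t)+\frac{(y-x)^2}{t-s}\Big|\le C\log^2(2+|x|+|y|).$$
\item \textup{\cite[Theorem 1.18]{BGH22}} Almost surely, if $\pi,\pi_1,\pi_2,\dots$ are geodesics of $\cL$ on a common interval and $\pi_n\to\pi$ uniformly, then $\pi_n$ meets $\pi$ for all large $n$.
\item \textup{\cite{Dau23}} Almost surely, every pair of points is joined by only finitely many geodesics of $\cL$.
\item \textup{\cite{BSS14}, \cite[Appendix C]{BGZ21}} If $\Gamma_t$ is the geodesic of $G$ from $(0,0)$ to $(0,t)$, then the random variables $t^{-2/3}\max_r|\Gamma_t(r)|$, for even $t\geq 2$, form a tight family.
\end{enumerate}
\end{proposition}

\begin{remark}
In \cite{DV21} the convergence in (a) is written in the unrotated coordinates of $\Z^2$. The change of coordinates moves the rescaled times by $o(1)$, and our omission of the initial weight changes $G$ by $O(\log T)$ on compact sets. Neither affects the limit. Part (d) is a consequence of the classification of geodesic networks in \cite{Dau23}, all of which are finite graphs.
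\end{remark}

\section{A Hardy inequality for last passage percolation}\label{S3}

Both theorems of Section \ref{S1.2} rest on the following statement.

\begin{theorem}\label{Hardy}
There is $a_0>0$ such that the profile $w(x)=1+a_0/x$ satisfies $\Lambda_\N(w)=2$.
\end{theorem}

\subsection{Proof of Theorem \ref{ThmWet}}\label{S3.1}
We use Lemma \ref{Basic} without further comment.

The function $\mathsf F_\sigma$ is finite, nonnegative, nondecreasing and convex. If $\sigma\ge1$, it vanishes on $[0,a_0]$ by Theorem \ref{Hardy}. The path that alternates between $1$ and $2$ shows that $\Lambda_\N(w)\ge(w(1)+w(2))/2$, and so $\mathsf F_\sigma(2)>0$. This proves (i).

Let $\sigma<1$ and $a\in(0,1]$. With $L=\lceil(6/a)^{1/(1-\sigma)}\rceil$, the strip $\ib{1,L}$ gives
$$\mathsf F_\sigma(a)\ge(1+aL^{-\sigma})\Big(2-\frac3{L+1}\Big)-2\ge aL^{-\sigma}-\frac3L\ge\frac3L.$$
For the upper bound put $x_*=(a_0/a)^{1/(1-\sigma)}$. We have $ax^{-\sigma}\le a_0/x$ for $x\le x_*$, and $ax^{-\sigma}\le a_0/x_*$ for $x\ge x_*$. Hence $1+ax^{-\sigma}\le(1+a_0/x_*)(1+a_0/x)$, and Theorem \ref{Hardy} yields $\mathsf F_\sigma(a)\le2a_0/x_*$. This proves (ii).

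Finally, suppose that $w(x)\ge1+A/x$ for all $x>x_0$, where $A>3/2$ and $x_0\in\N$. The strip $\ib{x_0+1,L}$ gives $\Lambda_\N(w)\ge(1+A/L)(2-3/(L-x_0+1))$. The right side exceeds $2$ for large $L$, which proves (iii). \qed

\subsection{Proof of Theorem \ref{ThmBowl}}\label{S3.2}
The argument has four steps, of which only the first uses Theorem \ref{Hardy}. Note that an optimal allocation exists by compactness, and that its average with its reflection is again optimal by Lemma \ref{Basic}(i).

\step{1} We prove the lower bound in (i). By Theorem \ref{Hardy} and Lemma \ref{Basic}, the profiles $1+a_0/j$ and $1+a_0/(N+1-j)$ both have $\Lambda_{\ib{1,N}}\le2$. By convexity so does their average, whose entries sum to at least $N+a_0\log N$. After rescaling it to an allocation we obtain
$$J_N^*\ge\frac14\Big(1+\frac{a_0\log N}N\Big).$$

\step{2} We next derive a constraint that every allocation obeys. Fix an allocation $w$ and put $v=4J(w)\,w$, so that $\Lambda_{\ib{1,N}}(v)=2$. Define
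$$F(x)=\sum_{j=1}^x(v_j-1)\quad\text{for }x\in\ib{0,N},\qquad\text{so that}\quad F(N)=N(4J(w)-1).$$
Strips of two columns show that $v_j\le4$, so the increments of $F$ are at most $3$.

For $\ell\ge1$, choose a subgradient of the convex function $\Lambda_{\ib{0,\ell}}$ at the constant profile $1$. By reflection invariance we may take it to be symmetric. By monotonicity and homogeneity it has the form $\Lambda_{\ib{0,\ell}}(1)\,\mu_\ell$ for a probability vector $\mu_\ell$ on $\ib{0,\ell}$, and
$$\Lambda_{\ib{0,\ell}}(u)\ge\frac{2\ell+1}{\ell+2}\sum_{i=0}^\ell\mu_\ell(i)\,u(i)\qquad\text{for all }u\ge0.$$
Applying this to the restrictions of $v$ gives
\begin{equation}\label{local}
\sum_{i=0}^\ell\mu_\ell(i)\,(v_{x+i}-1)\le\frac3{2\ell+1}\qquad\text{for }x\in\ib{1,N-\ell}.
\end{equation}
In other words, the increments of $F_\ell(x)=\sum_i\mu_\ell(i)F(x+i)$ on $\ib{0,N-\ell}$ are at most $3/(2\ell+1)$.

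Now let $\ell,m\ge1$ satisfy $1/2\le m/\ell\le2$, and let $x\in\ib{0,N-\ell-m}$. We use the bound on the increments first for $F_m$ and then for $F_\ell$, and get
\begin{equation}\label{onestep}
F_m(x+\ell)\le3+\sum_{i=0}^\ell\mu_\ell(i)F_m(x+i)=3+\sum_{j=0}^m\mu_m(j)F_\ell(x+j)\le6+F_\ell(x).
\end{equation}

\step{3} We iterate \eqref{onestep} to show that
\begin{equation}\label{chain}
F_\ell(y-\ell)\le F_\ell(x)+12\log_2\frac{2(y-x)}\ell\qquad\text{if }0\le x<y\le N\text{ and }y-x\ge3\ell.
\end{equation}
Let $p\ge1$ be the largest integer with $(2^{p+1}-1)\ell\le y-x$, and consider the list
$$\ell,\ 2\ell,\ \dots,\ 2^{p-1}\ell,\ 2^{p-1}\ell,\ \dots,\ 2\ell,\ \ell.$$
Its sum falls short of $y-x$ by an integer in $\ib{\ell,3\cdot2^p\ell}$. That integer is a sum of at most three elements of $\ib{\ell,2^p\ell}$, which we insert in order into the increasing half of the list. The new list starts and ends with $\ell$, has sum $y-x$, and has at most $2p+3$ terms, with neighboring terms differing by a factor of at most $2$. Cut $[x,y]$ into consecutive intervals of these lengths and apply \eqref{onestep} to each adjacent pair. As $2^p\le(y-x)/\ell$, this proves \eqref{chain}.

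Taking $\ell=1$, and recalling that the increments of $F$ are at most $3$, we obtain
\begin{equation}\label{logbound}
F(y)-F(x)\le12\log_2(2(y-x))+6\qquad\text{for all }0\le x<y\le N.
\end{equation}

\step{4} We finish the proof. The upper bound in (i) is \eqref{logbound} with $x=0$ and $y=N$.

In the setting of (ii), the $n=N-2k$ middle stations contribute at most $3n/(2n-1)\le3$ to $F(N)$. This follows from \eqref{local} with $\ell=n-1$ if $n\ge2$, and from $v_j\le4$ if $n=1$. Bounding the contributions of the two ends by \eqref{logbound} gives (ii).

In the setting of (iii), put $g=F(N)$. By (i) we have $g\ge a_0\log N$, and $1\le4J_N^*\le2$ for large $N$. Moreover,
$$F(j)=4J_N^*\,S(j)+jg/N.$$
The upper bound on $S(j)$ therefore follows from \eqref{logbound}. Since $w$ and $\mu_\ell$ are symmetric, we have $F(N-j)=g-F(j)$ and $F_\ell(N-2\ell)=g-F_\ell(\ell)$. For $\ell\le N/8$, inequality \eqref{chain} with $x=\ell$ and $y=N-\ell$ thus gives $F_\ell(\ell)\ge g/2-6\log_2(2N/\ell)$. The left side is an average of $F$ over $\ib{\ell,2\ell}$, so for some $j$ in this interval
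$$4J_N^*\,S(j)\ge\frac g4-6\log_2\frac{2N}\ell\ge\frac{a_0}4\log N-6\log_2\frac{2N}{\ell}.$$
If $c$ is small, $N$ is large and $\ell\ge N^{1-c}$, the right side is at least $2c\log N$. This proves (iii). \qed

\subsection{Proof of Theorem \ref{Hardy}}\label{S3.3}
We start with a definition and three key lemmas, whose proofs are given in Section \ref{S4}. We write $\|\cdot\|_4$ for the norm of $L^4(\P)$.

\begin{definition}\label{Good}
Let $T\ge2$ be even. A \emph{$T$-block} is a set of times $B=\ib{iT+1,(i+1)T}$ with $i\in\Z$, and its \emph{window} is $B^*=\ib{(i-1)T,(i+2)T}$. Given $\delta\in(0,1)$ and $R\ge1$, we call $B$ \emph{good} if for every path $\gamma$ on $B^*$ with
\begin{equation}\label{touch}
\min_{B^*}\gamma\ge-\delta T^{2/3}\qquad\text{and}\qquad\min_B\gamma\le\delta T^{2/3}
\end{equation}
there is a path $\gamma'$ on $B^*$, with the same endpoints as $\gamma$, such that
$$\min_{B^*}\gamma'\ge-RT^{2/3}\qquad\text{and}\qquad W(\gamma')\ge W(\gamma)+\delta T^{1/3}.$$
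Otherwise $B$ is \emph{bad}. A random variable attached to $B$ is called \emph{local} if it depends only on the weights $\omega(x,r)$ whose time $r$ is within distance $3T$ of $B$.
\end{definition}

\begin{lemma}\label{Key1}
For every $\epsilon>0$ there are $\delta\in(0,1)$, $R\ge1$ and an even $T_0\ge2$ such that, for all even $T\ge T_0$, each $T$-block is bad with probability at most $\epsilon$.
\end{lemma}

\begin{remark}
Lemma \ref{Key1} says that, with high probability, every path that grazes the wall benefits from moving the wall back. It is essential that this holds for all paths at once, wherever their endpoints are.
\end{remark}

\begin{lemma}\label{Key2}
Let $\xi_1,\dots,\xi_n\ge0$ be local random variables attached to $n$ consecutive $T$-blocks, and let $E$ be any event with $\P(E)\le n^{-12}$. Then
$$\Big\|\one_E\sum_{i=1}^n\xi_i\Big\|_4\le9n^{1/4}\max_i\|\xi_i\|_4.$$
\end{lemma}

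\begin{remark}
No independence between $E$ and the $\xi_i$ is assumed. When time is multiplied by $n$, the natural unit of weight is multiplied by $n^{1/3}$, so the factor $n^{1/4}$ amounts to a contraction.
\end{remark}

For a $T$-block $B$ and $\rho\ge1/2$ we define the local random variable
$$X(B,\rho)=\sup_\gamma\sum_{r\in B:\ \gamma(r)>\rho}\frac{\omega(\gamma(r),r)}{\gamma(r)},$$
where the supremum is over all paths on $B$.

\begin{lemma}\label{Key3}
There is an absolute constant $C_0$ such that $\|X(B,1/2)\|_4\le C_0T$, and $\|X(B,\rho)\|_4\le C_0T^{1/3}$ for all $\rho\ge T^{2/3}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Hardy}]
By Lemma \ref{Basic} it is enough to prove that $\Lambda_\N(w)\le2$. We fix the constants in Step 1, and define and estimate the debts in Step 2. Step 3 reduces the theorem to a deterministic claim, which is proved in Step 4.

\step{1} Put $n=18^{12}$, so that $9n^{1/4}=n^{1/3}/2$. Let $\delta,R,T_0$ be given by Lemma \ref{Key1} for $\epsilon=n^{-12}$. Choose $j_0\in\N$ and then an integer $m>j_0$ such that
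\begin{equation}\label{constants}
\delta n^{2j_0/3}\ge R\qquad\text{and}\qquad n^{j_0}2^{-m}\le1/4.
\end{equation}
Set
$$M=n^m,\qquad\theta=\frac{\delta}{5M^{13}},\qquad a_0=\frac\theta{2C_0MT_0},\qquad T_k=M^kT_0,\qquad\rho_k=RT_k^{2/3}\quad(k\ge0).$$
Since $m\ge2$, we have $9M^{1/4}\le M^{1/3}/4$.

\step{2} We attach to each $T_k$-block $B$ a local random variable $D_k(B)\ge0$, called its \emph{debt}, and show that
\begin{equation}\label{debtbound}
\|D_k(B)\|_4\le\theta\,T_k^{1/3}.
\end{equation}
For $k=0$ we take $D_0(B)=a_0X(B,1/2)$, and \eqref{debtbound} follows from Lemma \ref{Key3}.

Suppose that $D_k$ has been defined, is local, and satisfies \eqref{debtbound}. Let $B$ be a $T_{k+1}$-block. We call the $M$ many $T_k$-blocks contained in $B$ its \emph{children}. A child $A$ is \emph{trapped} if, for every $j\in\ib{j_0+1,m}$, the $n^jT_k$-block that contains $A$ is bad. Let
$$Y(B)=\sum_{A\text{ a child of }B}D_k(A),\qquad Z(B)=\sum_{A\text{ a trapped child of }B}D_k(A).$$
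Let $O(B)$ be the event that the sum of $Y$ over the five consecutive $T_{k+1}$-blocks centered at $B$ exceeds $\delta T_k^{1/3}$. We define
\begin{equation}\label{debt}
D_{k+1}(B)=a_0\sum_{A\text{ a child of }B}X(A,\rho_k)+\one_{O(B)}Y(B)+Z(B).
\end{equation}
This variable depends only on times within distance $2T_{k+1}+3T_k\le3T_{k+1}$ of $B$, so it is local. We estimate the three terms of \eqref{debt} in turn.

By Lemma \ref{Key3}, the first term has norm at most $a_0MC_0T_k^{1/3}\le\theta T_{k+1}^{1/3}/2$.

By Markov's inequality and \eqref{debtbound} we have $\P(O(B))\le5M\theta/\delta=M^{-12}$. Lemma \ref{Key2}, with $M$ in place of $n$, then bounds the norm of the second term by $9M^{1/4}\theta T_k^{1/3}\le\theta T_{k+1}^{1/3}/4$.

For the third term, we define $Z_j(H)$ for $j\in\ib{j_0,m}$ and each $n^jT_k$-block $H$. Let $Z_{j_0}(H)$ be the sum of $D_k(A)$ over the $T_k$-blocks $A\subset H$. For $j>j_0$ let
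$$Z_j(H)=\one\{H\text{ is bad}\}\sum_{H'\subset H}Z_{j-1}(H'),$$
where the sum is over the $n$ blocks of length $n^{j-1}T_k$ in $H$. Each $Z_j(H)$ is local for $H$, and $Z_m(B)=Z(B)$. We use the triangle inequality for $j=j_0$, and Lemmas \ref{Key1} and \ref{Key2} for each $j>j_0$. In view of \eqref{constants}, this gives
$$\|Z(B)\|_4\le n^{j_0}(9n^{1/4})^{m-j_0}\,\theta T_k^{1/3}\le n^{j_0}2^{-m}M^{1/3}\,\theta T_k^{1/3}\le\theta T_{k+1}^{1/3}/4.$$
The three bounds add up to \eqref{debtbound} for $k+1$.

\step{3} Fix $K\in\N$, a positive multiple $t$ of $T_K$, and a realization of the environment. Let $\gamma:\ib{0,t}\to\N$ be any path with $\gamma(0)=\gamma(t)=2$. Its \emph{reward} at time $r\in\ib{1,t}$ is
$$b(r)=a_0\,\omega(\gamma(r),r)/\gamma(r),$$
and we write $b(U)=\sum_{r\in U}b(r)$ for $U\subset\ib{1,t}$. Extend $\gamma$ to a path $\gamma_0$ on $\ib{-T_K,t+T_K}$ by alternating between $2$ and $1$ outside $\ib{0,t}$. The endpoints of $\gamma_0$ are $u=(2,-T_K)$ and $v=(2,t+T_K)$.

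We claim that for each $k\in\ib{0,K}$ there are a path $\gamma_k$ from $u$ to $v$ and a set $U_k\subset\ib{1,t}$ of \emph{unpaid} times with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $\gamma_k\ge-\rho_k$ everywhere.
\item $\gamma_k(r)=\gamma(r)$ for all $r\in U_k$.
\item $W_w(\gamma)\le W(\gamma_k)+b(U_k)$.
\item $b(U_k\cap B)\le D_k(B)$ for every $T_k$-block $B$.
\end{enumerate}
Let us deduce the theorem from the claim. By (P3) and (P4) for $k=K$,
$$W_w(\gamma)\le G(u,v)+\sum_{B\subset\ib{1,t}}D_K(B),$$
where the sum is over $T_K$-blocks. The right side does not depend on $\gamma$. By Lemma \ref{Basic}(iv) and \eqref{debtbound}, its expectation is at most $2(t+2T_K)+\theta tT_K^{-2/3}$. Dividing by $t$ and letting $t\to\infty$ gives $\Lambda_\N(w)\le2+\theta T_K^{-2/3}$. As $K$ was arbitrary, the theorem follows.

\step{4} We prove the claim by induction on $k$. For $k=0$ it holds with $U_0=\ib{1,t}$.

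Suppose that it holds for some $k<K$. We start from $\gamma_k$ and $U_k$, and update the path and the set of unpaid times while going through the $T_{k+1}$-blocks $B\subset\ib{1,t}$ in increasing order of time. We \emph{operate} at $B$ if the following two conditions hold, and otherwise we do nothing.
\begin{itemize}
\item The event $O(B)$ does not occur.
\item Some child $A$ of $B$ is not trapped and contains a currently unpaid time $r$ with $\gamma(r)\le\rho_k$.
\end{itemize}
To operate, choose a good block $H\supset A$ of length $T=n^jT_k$ with $j\in\ib{j_0+1,m}$. Note that $H^*\subset B^*$. Replace the current path on $H^*$ by the path provided by Definition \ref{Good}. Then declare paid all times in the five consecutive $T_{k+1}$-blocks centered at $B$.

We check that Definition \ref{Good} applies. An operation leaves no unpaid times in the next two blocks, so the indices of any two blocks at which we operate differ by at least $3$. Their windows have disjoint interiors, and hence the current path still agrees with $\gamma_k$ on $B^*$. By \eqref{constants} we have $\rho_k\le\delta T^{2/3}$. Thus (P1) gives the first condition in \eqref{touch} for $H$, and (P2) at the time $r$ gives the second.

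Let $\gamma_{k+1}$ and $U_{k+1}$ be the path and the set obtained at the end. Each new piece of the path stays above $-RT^{2/3}\ge-\rho_{k+1}$, so (P1) holds. Every time of $\ib{1,t}$ at which the path was changed has been declared paid, so (P2) holds.

An operation at $B$ increases $W$ by at least $\delta T^{1/3}\ge\delta T_k^{1/3}$. By (P4) for $k$, it decreases the unpaid reward by at most the sum of $Y$ over the five blocks. This sum is at most $\delta T_k^{1/3}$, because $O(B)$ does not occur. Hence (P3) is preserved.

It remains to verify (P4) for a $T_{k+1}$-block $B\subset\ib{1,t}$. If we operated at $B$, then $U_{k+1}\cap B$ is empty. If $O(B)$ occurs, then $b(U_{k+1}\cap B)\le Y(B)\le D_{k+1}(B)$. In the remaining case, every time $r\in U_{k+1}$ in a child $A$ of $B$ that is not trapped has $\gamma(r)>\rho_k$. Such a child contributes at most $a_0X(A,\rho_k)$ to $b(U_{k+1}\cap B)$, while the trapped children together contribute at most $Z(B)$. By \eqref{debt}, property (P4) holds in this case too, and the induction is complete.
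\end{proof}

\section{Proofs of the key lemmas}\label{S4}

\subsection{Proof of Lemma \ref{Key1}}\label{S4.1}
We first establish the corresponding fact about the scaling limit.

\begin{lemma}\label{NoTangent}
Almost surely, no geodesic $\pi$ of $\cL$ on $[0,3]$ satisfies $\min_{[1,2]}\pi=0$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of values of $\min_{[1,2]}\pi$, as $\pi$ ranges over all geodesics on $[0,3]$. We show that $\mathcal M$ is countable on the almost sure event of Proposition \ref{Known}(c),(d).

Suppose that it is not, and pick one geodesic for each value. An uncountable subset of the separable space $C([0,3])$ contains one of its accumulation points. Hence there are geodesics $\pi_n$, with distinct minima on $[1,2]$, that converge uniformly to a geodesic $\pi$. By Proposition \ref{Known}(c), for large $n$ the path $\pi_n$ meets $\pi$ at a time in $[0,1]$ and at a time in $[2,3]$. Replacing $\pi$ by $\pi_n$ between these two times gives a geodesic that has the endpoints of $\pi$ and agrees with $\pi_n$ on $[1,2]$. We have found infinitely many geodesics between two points, contrary to Proposition \ref{Known}(d).

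The set of pairs $(\cL,y)$ with $y\in\mathcal M$ is the projection of a Borel set, so it is universally measurable. Fubini's theorem now gives $\P(y\in\mathcal M)=0$ for almost every $y$. By translation invariance this probability does not depend on $y$, and so it vanishes at $y=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Key1}]
By translation invariance in time we may take $B=\ib{T+1,2T}$, so that $B^*=\ib{0,3T}$. Let $\mathsf{Near}(\delta,T)$ be the event that some path $\gamma$ on $B^*$ satisfies \eqref{touch} together with
\begin{equation}\label{near}
W(\gamma)\ge G\big((\gamma(0),0),(\gamma(3T),3T)\big)-\delta T^{1/3}.
\end{equation}
We claim that
\begin{equation}\label{nearrare}
\lim_{\delta\to0}\ \limsup_{T\to\infty}\ \P(\mathsf{Near}(\delta,T))=0.
\end{equation}
We derive the lemma from \eqref{nearrare} in Step 1, and prove \eqref{nearrare} in Steps 2 and 3.

\step{1} Let $x_0$ be an even integer nearest to $-RT^{2/3}/2$, and let $\Gamma$ be the geodesic from $(x_0,0)$ to $(x_0,3T)$. By Proposition \ref{Known}(e) we can fix $R$ so that, for all large $T$, with probability at least $1-\epsilon/2$,
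\begin{equation}\label{barrier}
-RT^{2/3}\le\Gamma(r)\le-T^{2/3}\qquad\text{for all }r\in B^*.
\end{equation}
By \eqref{nearrare} we can fix $\delta\in(0,1)$ so that $\P(\mathsf{Near}(\delta,T))\le\epsilon/2$ for all large $T$.

Suppose that \eqref{barrier} holds and $\mathsf{Near}(\delta,T)$ fails. Let $\gamma$ satisfy \eqref{touch}, and let $\tilde\gamma$ be the geodesic between its endpoints, so that $W(\tilde\gamma)>W(\gamma)+\delta T^{1/3}$. The endpoints of $\gamma$ lie to the right of those of $\Gamma$. Therefore $\gamma'=\tilde\gamma\vee\Gamma$ has the endpoints of $\gamma$, while $\tilde\gamma\wedge\Gamma$ has those of $\Gamma$. As $\Gamma$ is a geodesic, \eqref{lattice} gives $W(\gamma')\ge W(\tilde\gamma)$. Moreover $\gamma'\ge\Gamma\ge-RT^{2/3}$. Thus $B$ is good, which proves the lemma.

\step{2} Suppose that \eqref{nearrare} fails. Then there are $\delta_n\to0$ and $T_n\to\infty$ such that $\P(\mathsf{Near}(\delta_n,T_n))$ is bounded away from zero. In the coupling of Proposition \ref{Known}(a), infinitely many of these events occur with positive probability. We fix such an outcome, for which the conclusions of Proposition \ref{Known}(a),(b) and Lemma \ref{NoTangent} also hold, and seek a contradiction.

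After passing to a subsequence, we have paths $\gamma_n$ that satisfy \eqref{touch} and \eqref{near} with parameters $\delta_n$ and $T_n$. Let
$$\pi_n(s)=\frac{\gamma_n(\lfloor sT_n\rfloor)}{2T_n^{2/3}},\qquad s\in[0,3].$$
Then $\pi_n\ge-\delta_n$. By \eqref{touch} we may also assume that there are points $z_n$ on the graph of $\gamma_n$ whose rescaled coordinates converge to $(0,t_*)$, for some $t_*\in[1,2]$. If $q_0,\dots,q_p$ are points on the graph of $\gamma_n$, listed in increasing order of time, then \eqref{near} implies
\begin{equation}\label{almostadd}
0\le G(q_0,q_p)-\sum_{i=1}^pG(q_{i-1},q_i)\le\delta_nT_n^{1/3}.
\end{equation}

We now show that $\pi_n(s)$ is a bounded sequence for each fixed $s\ne t_*$. We treat $s<t_*$, as the other case follows by reversing time. Suppose that $\pi_n(s)\to\infty$ along a subsequence, and fix $A>0$. Let $u_n$ and $v_n$ be the points of $\gamma_n$ at times $\lfloor sT_n\rfloor$ and $3T_n$. For large $n$ we can choose lattice points
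$$u_n'\preceq u_n,\qquad z_n\preceq z_n',\qquad v_n'\preceq v_n,$$
such that the rescaled coordinates of $u_n'$, $z_n'$ and $v_n'$ converge to $(A,s)$, $(1,t_*)$ and $(-1,3)$, respectively. From \eqref{almostadd}, and then from two applications of \eqref{quad}, we get
\begin{align*}
\delta_nT_n^{1/3}&\ge\big[G(u_n,z_n')-G(u_n,z_n)\big]+\big[G(z_n',v_n)-G(z_n,v_n)\big]\\
&\ge\big[G(u_n',z_n')-G(u_n',z_n)\big]+\big[G(z_n',v_n')-G(z_n,v_n')\big].
\end{align*}
Dividing by $2T_n^{1/3}$ and letting $n\to\infty$ yields
$$0\ge\big[\cL(A,s;1,t_*)-\cL(A,s;0,t_*)\big]+\big[\cL(1,t_*;-1,3)-\cL(0,t_*;-1,3)\big].$$
By Proposition \ref{Known}(b), the first bracket equals $(2A-1)/(t_*-s)+O(\log^2A)$ as $A\to\infty$, while the second does not depend on $A$. The inequality thus fails for large $A$, and so $\pi_n(s)$ is bounded.

\step{3} Let $Q=(\mathbb Q\cap[0,3])\cup\{t_*\}$. By Step 2 and a diagonal argument, we may assume that $\pi_n(s)$ converges to a limit $\pi(s)\ge0$ for every $s\in Q\setminus\{t_*\}$. We also set $\pi(t_*)=0$. Passing to the limit in \eqref{almostadd}, with $z_n$ used for the time $t_*$, shows that \eqref{geo} holds for all $r_0<\dots<r_p$ in $Q$.

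Let $s<s'$ be in $Q$, and let $P$ be the largest value of $\pi$ on $\{0,s,s',3\}$. We apply \eqref{geo} to this set of times and estimate its right side by Proposition \ref{Known}(b). This gives
$$\sum_i\frac{(\pi(r_i)-\pi(r_{i-1}))^2}{r_i-r_{i-1}}\le C'\log^2(2+P),$$
where $C'$ does not depend on $s$ and $s'$. By the Cauchy--Schwarz inequality the left side is at least $(P-\pi(0))^2/3$, so $P$ is bounded uniformly in $s$ and $s'$. The same display then shows that $(\pi(s')-\pi(s))^2\le C''(s'-s)$, with $C''$ independent of $s$ and $s'$.

Consequently $\pi$ extends to a continuous nonnegative function on $[0,3]$. Since $\cL$ is continuous, the extension satisfies \eqref{geo} for all choices of times, so it is a geodesic. But $\pi(t_*)=0$ and $t_*\in[1,2]$, which contradicts Lemma \ref{NoTangent}. This proves \eqref{nearrare}.
\end{proof}

\subsection{Proof of Lemma \ref{Key2}}\label{S4.2}
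The lemma is a simple variant of Rosenthal's inequality \cite{Ros70}. By homogeneity we may assume that $\max_i\|\xi_i\|_4=1$. Let $\mathcal I\subset\ib{1,n}$ be the set of indices in one residue class modulo $7$. By locality the variables $\xi_i$, $i\in\mathcal I$, depend on disjoint sets of weights, so they are independent.

Expand $(\sum_{i\in\mathcal I}\xi_i)^4$ into at most $n^4$ monomials. At most $n$ of these are fourth powers, each of mean at most $1$. Every other monomial has the form $\prod_i\xi_i^{e_i}$ with all $e_i\le3$. For such a monomial, H\"older's inequality and independence give
$$\E\Big[\one_E\prod_i\xi_i^{e_i}\Big]\le\P(E)^{1/4}\prod_i\big(\E\,\xi_i^{4e_i/3}\big)^{3/4}\le n^{-3}.$$
Hence $\|\one_E\sum_{i\in\mathcal I}\xi_i\|_4\le(2n)^{1/4}$. We sum over the seven classes and use that $7\cdot2^{1/4}\le9$. \qed

\subsection{Proof of Lemma \ref{Key3}}\label{S4.3}
We may take $B=\ib{1,T}$. For $y\ge1$, let $V(y)$ be the largest value of $W$ on the paths on $\ib{0,T}$ that visit $\ib{1,y}$. There are at most $(y+2T)2^T\le y8^T$ such paths, and each of them satisfies $\E\,e^{W/2}=2^T$. Therefore $\P(V(y)>u)\le y16^Te^{-u/2}$, and so $\|V(y)\|_4\le C(T+\log y)$ for an absolute constant $C$.

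We group the times in the definition of $X(B,\rho)$ according to the integer $j\ge0$ with $2^j\rho<\gamma(r)\le2^{j+1}\rho$. This gives
$$\|X(B,\rho)\|_4\le\sum_{j\ge0}\frac{\|V(2^{j+1}\rho)\|_4}{2^j\rho}\le C'\,\frac{T+\log(2\rho)}\rho,$$
with $C'$ absolute. Both bounds in the lemma follow. \qed

\end{document}
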